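# Exceptional points and the fastest amplitude death in oscillator networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest rate at which $N$ Stuart–Landau oscillators with given frequencies $\omega_1\ge\dots\ge\omega_N$ and growth rate $R$ can decay to the amplitude death state. Over all diffusive networks obeying detailed balance, with no restriction on topology or coupling strength, the maximum is $N^{-1}\sum_j\omega_j\cot[(2j-1)\pi/2N]-R$. Every optimal network lies at an exceptional point of order $N$. We give one in closed form and prove that it is unique when the frequencies are distinct. The frequency spread needed for amplitude death therefore falls from $2R$ for two oscillators to about $\pi R/\ln N$. It remains of order $R/\ln N$ when the couplings must be symmetric. For global coupling, the standard deviation of the frequencies must exceed $R/\sqrt3$, and this constant is sharp.

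## I. Introduction

A non-Hermitian matrix has an exceptional point (EP) of order $n$ when $n$ of its eigenvalues and their eigenvectors merge into one Jordan block [1,2]. Such degeneracies often accompany optimal stability. They appear in the minimization of the spectral abscissa [3], in optimal damping [4], and in optimally synchronizable directed networks [5]. If the trace of the matrix is fixed, the slowest decay rate cannot exceed the mean rate. An EP of maximal order reaches this bound [6], but diagonalizable matrices can reach it too [7]. In general, maximizing the stability of a network with a non-Hermitian Jacobian is a nonconvex and nonsmooth problem [8].

Amplitude death (AD) occurs when coupling stabilizes a rest state that is unstable for the isolated oscillators [9]. Two diffusively coupled Stuart–Landau oscillators with growth rate $R$ require a frequency mismatch $\Delta\omega>2R$ [10]. Stability criteria are known for globally coupled populations [11,12], and the arrangement of frequencies along an array has also been studied [13]. Ryu, Son, Hwang, Lee and Kim [14] found that the decay of two oscillators is fastest at the second-order EP $k=\Delta\omega/2$, where its rate is $\Delta\omega/2-R$.

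Here we solve this optimization problem for any number of oscillators and any frequencies, over all networks obeying detailed balance. The trace is unconstrained. We show that an EP of order $N$ is necessary for the global optimum, and we find the optimal couplings.

The upper bound rests on known matrix analysis. Gohberg and Krein [15], Kahan [16], Schönhage [17] and, in sharp form, Pokrzywa [18] estimated how far an anti-Hermitian perturbation can move the real parts of eigenvalues. The cotangent sums, the logarithm and the triangular extremal matrices belong to that theory. We prove the inequality in the form we need because we also require its equality case. An extremal matrix need not describe a network, since diffusive coupling imposes signs and row sums in the basis of the oscillators. To our knowledge, the realization by nonnegative couplings, its uniqueness, and the resulting AD thresholds are new.

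In Sec. II we construct a linear network at an EP of order $N$. In Sec. III we prove that it gives the fastest AD, and then treat symmetric and global coupling. Section IV is a summary.

## II. Exceptional point of order $N$ in coupled linear oscillators

Consider $N\ge2$ linear oscillators,

$$
\dot z_j=(R+i\omega_j)z_j+\sum_{l\ne j}k_{jl}(z_l-z_j), \tag{1}
$$

with $\omega_1\ge\dots\ge\omega_N$ and $\Delta\omega=\omega_1-\omega_N>0$. Let $\bar\omega$ be the arithmetic mean of the frequencies, and define

$$
\phi_j=\frac{(2j-1)\pi}{2N},\qquad x_j=\cot\phi_j,\qquad w_j=\frac1{N\sin\phi_j}. \tag{2}
$$

The $x_j$ decrease with $j$, and $x_{N+1-j}=-x_j$. The central quantity of this paper is

$$
\Gamma=\frac1N\sum_{j=1}^N\omega_jx_j=\frac1N\sum_{j\le N/2}(\omega_j-\omega_{N+1-j})\,x_j . \tag{3}
$$

We choose the couplings

$$
k^*_{jl}=Nw_l^2\,\frac{\omega_j-\omega_l}{x_j-x_l}. \tag{4}
$$

They are nonnegative, and $w_j^2k^*_{jl}=w_l^2k^*_{lj}$. We will show that *with these couplings the matrix of Eq. (1) is similar to a single Jordan block with eigenvalue $R-\Gamma+i\bar\omega$.*

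We start with an identity for triangular matrices. Let $u\in\mathbb C^N$ be a unit vector with components $u_a\ge0$, and define the Hermitian matrices

$$
P=uu^\dagger,\qquad S_{ab}=i\,\mathrm{sgn}(a-b)\,u_au_b . \tag{5}
$$

Let $A=G+iH$ be upper triangular, with $G$ and $H$ Hermitian. Triangularity means that $G_{ab}=i\,\mathrm{sgn}(b-a)H_{ab}$ for $a\ne b$. Hence

$$
\langle u,Gu\rangle=\sum_au_a^2\,\mathrm{Re}A_{aa}+\mathrm{tr}(HS). \tag{6}
$$

For the rest of this section, take $u_a=N^{-1/2}$. If $q^N=-1$, summing geometric series gives

$$
\sum_{b=1}^N\mathrm{sgn}(a-b)\,q^b=\frac{q+1}{q-1}\,q^a,\qquad \Big|\sum_{b=1}^Nq^b\Big|=\frac2{|q-1|}.
$$

Setting $q=e^{2i\phi_j}$, we obtain orthonormal eigenvectors $v_j$ of $S$ with components proportional to $e^{2i\phi_ja}$. With suitable phases,

$$
Sv_j=\frac{x_j}N\,v_j,\qquad\langle v_j,u\rangle=w_j . \tag{7}
$$

In particular, $\sum_jw_j^2=1$.

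Now put $H=\sum_j\omega_jv_jv_j^\dagger$, so that

$$
H_{ab}=\frac1N\sum_j\omega_je^{2i\phi_j(a-b)}.
$$

Define the upper triangular matrix $A$ by

$$
A_{aa}=R-\Gamma+i\bar\omega,\qquad A_{ab}=2iH_{ab}\quad(a<b). \tag{8}
$$

Then $A=G+iH$ with $G$ Hermitian. Its first superdiagonal satisfies

$$
\mathrm{Re}A_{a,a+1}=\frac2N\sum_{j\le N/2}(\omega_j-\omega_{N+1-j})\sin2\phi_j>0 .
$$

Thus $A-A_{11}$ has rank $N-1$, and $A$ is similar to a single Jordan block.

It remains to identify $A$ with a network. Both $A$ and $S-iP$ are upper triangular Toeplitz matrices, so they commute. Since $[H,S]=0$, this reads

$$
[G,S]+[H,P]-i[G,P]=0 .
$$

The first two terms are anti-Hermitian and the last is Hermitian. Therefore

$$
[G,P]=0,\qquad[G,S]=-[H,P]. \tag{9}
$$

By the first relation, $u$ is an eigenvector of $G$. Equation (6), with $\mathrm{tr}(HS)=\Gamma$, shows that its eigenvalue is $R$. Taking matrix elements of the second relation, we obtain

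$$
Gu=Ru,\qquad\langle v_j,Gv_l\rangle=Nw_jw_l\,\frac{\omega_j-\omega_l}{x_j-x_l}\quad(j\ne l). \tag{10}
$$

Finally, pass to the basis $\{w_jv_j\}$. In this basis $H=\mathrm{diag}(\omega_j)$ and $u=(1,\dots,1)^T$. By Eq. (10), the off-diagonal entries of $G$ are $k^*_{jl}$ and its row sums are $R$. So $A$ is the matrix of Eq. (1) with the couplings (4), as claimed.

For $N=2$, Eqs. (3) and (4) give $\Gamma=k^*_{12}=k^*_{21}=\Delta\omega/2$, the EP of Ref. [14].

## III. Exceptional point and amplitude death in networks of limit cycle oscillators

We now turn to the Stuart–Landau network

$$
\dot z_j=(R_j+i\omega_j-|z_j|^2)z_j+\sum_{l\ne j}k_{jl}(z_l-z_j),\qquad k_{jl}\ge0 . \tag{11}
$$

We call the network *reciprocal* if it obeys detailed balance, that is, if there are weights $m_j>0$ such that

$$
m_jk_{jl}=m_lk_{lj},\qquad\sum_jm_j=1 . \tag{12}
$$

This describes diffusive exchange between cells of volumes $m_j$. It includes all symmetric networks, for which $m_j=1/N$. It also includes every chain or tree with positive couplings in both directions.

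In complex form, the Jacobian at the origin is

$$
J=\mathrm{diag}(R_j)+i\Omega-L,
$$

where $\Omega=\mathrm{diag}(\omega_j)$ and $(Lz)_j=\sum_lk_{jl}(z_j-z_l)$. The order of an EP always refers to this $N\times N$ matrix. If its eigenvalues are $\lambda_a$, the decay rate is

$$
\kappa=-\max_a\mathrm{Re}\,\lambda_a .
$$

By AD we mean exponential stability of the origin, $\kappa>0$. In that case, almost every orbit tending to the origin satisfies $t^{-1}\ln|z(t)|\to-\kappa$ [19]. The time needed to fall below a threshold $c$ is then $t_{AD}\sim\kappa^{-1}\ln(1/c)$ as $c\to0$.

Write $\bar R=\sum_jm_jR_j$. Our main result is the following.

*Every reciprocal network satisfies*

$$
\kappa\le\Gamma-\bar R . \tag{13}
$$

*Equality requires that all $R_j$ are equal and that $J$ is at an EP of order $N$. For equal $R_j$, the network (4) attains equality. If the frequencies are distinct, no other reciprocal network does.*

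Attainment was shown in Sec. II. The next two subsections prove the rest.

### A. The bound on the decay rate

Use the inner product $\langle f,g\rangle=\sum_jm_j\bar f_jg_j$. By Eq. (12), $G=\mathrm{diag}(R_j)-L$ is Hermitian, and so is $\Omega$. The vector $u=(1,\dots,1)^T$ has unit norm and satisfies $Lu=0$. Hence $\langle u,Gu\rangle=\bar R$.

By Schur's theorem, $J=G+i\Omega$ is upper triangular in some orthonormal basis. Choose the phases of this basis so that the components $u_a$ of $u$ are nonnegative. They need not be equal. Equation (6) gives

$$
\kappa+\bar R\le\mathrm{tr}(\Omega S). \tag{14}
$$

Let $s_1\ge\dots\ge s_N$ be the eigenvalues of $S$, and let $\Pi_j$ project on its first $j$ eigenvectors. Since $S$ is Hermitian and purely imaginary, $s_{N+1-j}=-s_j$. Ky Fan's maximum principle [20] states that the maximum of $\mathrm{tr}(\Omega\Pi)$ over orthogonal projectors of rank $j$ is $\omega_1+\dots+\omega_j$. Therefore

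$$
\begin{aligned}
\mathrm{tr}(\Omega S)&=s_N\,\mathrm{tr}\,\Omega+\sum_{j<N}(s_j-s_{j+1})\,\mathrm{tr}(\Omega\Pi_j)\\
&\le\sum_j\omega_js_j=\sum_{j\le N/2}(\omega_j-\omega_{N+1-j})\,s_j .
\end{aligned} \tag{15}
$$

We next bound the $s_j$. The matrices $S\pm iP$ are triangular, with diagonal entries $\pm iu_a^2$. Since $P$ has rank one, $\det(s-S-\tau P)$ is affine in $\tau$. Averaging its values at $\tau=\pm i$ gives, for real $s$,

$$
\det(s-S)=\mathrm{Re}\prod_a(s+iu_a^2).
$$

For $s>0$, the argument of the product is

$$
\Phi(s)=\sum_a\arctan(u_a^2/s).
$$

This function has negative derivative and tends to zero as $s\to\infty$. So the positive eigenvalues are simple, and the $j$-th largest satisfies $\Phi(s_j)=(2j-1)\pi/2$. Strict concavity of the arctangent on $[0,\infty)$ yields

$$
\frac{(2j-1)\pi}2\le N\arctan\frac1{Ns_j},
$$

with equality only if all $u_a^2=1/N$. Thus

$$
s_j\le x_j/N\qquad(j\le N/2), \tag{16}
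$$

and equality for any one such $j$ forces all $u_a^2=1/N$. If $s_j\le0$, the inequality holds strictly because $x_j>0$.

Combining Eqs. (14)–(16) with Eq. (3) proves Eq. (13).

### B. The exceptional point as the only optimum

Suppose that equality holds in Eq. (13). We use the three inequalities in reverse order.

Since $\omega_1>\omega_N$, Eq. (16) must be an equality for $j=1$. Hence $u_a=N^{-1/2}$ for all $a$. The matrix $S$ then has the simple eigenvalues and the eigenvectors $v_j$ of Eq. (7).

All gaps $s_j-s_{j+1}$ are now positive, so equality in Eq. (15) requires each $\Pi_j$ to maximize $\mathrm{tr}(\Omega\Pi)$. A maximizer is stationary under unitary conjugation and therefore commutes with $\Omega$. It follows that $\Omega v_j=\omega_jv_j$. In the Schur basis, $\Omega$ is thus the matrix $H$ of Sec. II.

Since every $u_a$ is nonzero, equality in Eq. (14) requires $\mathrm{Re}\,\lambda_a=\bar R-\Gamma$ for all $a$. An upper triangular matrix is determined by its anti-Hermitian part and the real parts of its diagonal. Hence $J$ is the matrix (8) with $R=\bar R$, and it is at an EP of order $N$.

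By Eq. (10), $Gu=\bar Ru$. In the oscillator coordinates this says that $R_j=\bar R$ for every $j$.

If the frequencies are distinct, the eigenvectors of $\Omega$ are multiples of the coordinate vectors $\delta_j$. Normalization and $\langle v_j,u\rangle>0$ give $v_j=\delta_j/\sqrt{m_j}$. Then Eq. (7) gives $m_j=w_j^2$, so that $w_jv_j=\delta_j$. This is the basis used at the end of Sec. II. Hence $k_{jl}=k^*_{jl}$, which completes the proof.

### C. The threshold of amplitude death

From now on, let $R_j=R>0$. The main result gives an exact criterion: *a set of oscillators can be brought to AD by some reciprocal network if and only if $R<\Gamma$.*

Suppose that only the spread $\Delta\omega$ is prescribed. By Eq. (3), the largest possible $\Gamma$ is $\gamma_N\Delta\omega/2$, where

$$
\gamma_N=\frac2N\sum_{j\le N/2}\cot\frac{(2j-1)\pi}{2N}=\frac2\pi\ln N+O(1). \tag{17}
$$

It is reached by placing $\lfloor N/2\rfloor$ frequencies at each end of the interval. The asymptotic form follows because $\cot\phi-1/\phi$ is bounded on $(0,\pi/2]$. The sharp condition on the spread is therefore

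$$
\Delta\omega>\frac{2R}{\gamma_N}\sim\frac{\pi R}{\ln N}. \tag{18}
$$

For example, $\gamma_2=1$, $\gamma_3=2/\sqrt3$, $\gamma_4=\sqrt2$ and $\gamma_6=5/3$. Three oscillators already beat the two-oscillator threshold $2R$, and any nonzero spread suffices in a large enough network.

Reciprocity cannot be dropped from these statements. Take $\omega=(1,0,-1)$, for which $\Gamma=2/\sqrt3$. Since $\Gamma^3-\Gamma=\Gamma/3$, the equation $\rho^3-\rho=\Gamma$ has a root $\rho>\Gamma$. Consider the one-way ring with

$$
k_{12}=k_{31}=\rho-\Gamma/2,\qquad k_{23}=\rho+\Gamma .
$$

Expanding the determinant gives

$$
\det(\lambda-J)=(\lambda-R+\rho)^3+\Gamma^3-k_{12}k_{23}k_{31}=(\lambda-R+\rho)^3 .
$$

This ring has $\kappa=\rho-R>\Gamma-R$.

### D. Networks with symmetric couplings

For $N>2$, the network (4) has unequal weights $m_j=w_j^2$. When frequencies repeat, we may rotate the basis within each eigenspace of $\Omega$ without changing the spectrum. This freedom can be used to obtain $k_{jl}=k_{lj}$. In this subsection we shift and scale the frequencies to be $\pm1$.

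For $N=4$ and $\omega=(1,1,-1,-1)$, couple the pair $(1,4)$ with strength $3\sqrt2/4$ and every other pair with strength $\sqrt2/4$. Then

$$
L=\sqrt2\,(1-yy^T+\tilde y\tilde y^T),\qquad y=\tfrac12(1,1,1,1)^T,\qquad \tilde y=\tfrac1{\sqrt2}(1,0,0,-1)^T .
$$

With $s=\lambda-R+\sqrt2$, the determinant formula for a rank-two update gives

$$
\det(\lambda-J)=(s^2+1)^2-2\left(s^2+\tfrac12\right)=s^4 .
$$

This symmetric network attains the optimum $\gamma_4-R$ exactly.

For large networks we prove the following.

*If $N$ and $n\ge2$ are even and $N\ge5n^2$, there is a symmetric network of $N$ oscillators, with nonnegative couplings and frequencies $\pm1$, for which $\kappa=\gamma_n-R$. Its slowest eigenvalue is an EP of order $n$.*

The idea is to rotate the optimal $n$-node network until its weights are multiples of $1/N$, and then to split each node into identical oscillators.

*The starting network.* Apply Sec. II to $n=2h$ oscillators, with $h$ at each frequency. Here $x_j$ and $w_j$ are defined with $n$ in place of $N$. In the orthonormal basis $v_1,\dots,v_h,v_n,\dots,v_{h+1}$, Eq. (10) gives

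$$
L=\begin{pmatrix}D&-B\\-B&D\end{pmatrix},\qquad B_{jl}=\frac2{n\sin[(j+l-1)\pi/n]}. \tag{19}
$$

The matrix $D$ is diagonal, with entries

$$
d_j=\sum_{l\le h}\frac{2nw_l^2}{x_j+x_l},
$$

which increase with $j$. The vector $(w,w)$ is a null vector of $L$, where $w=(w_1,\dots,w_h)$, $|w|^2=1/2$ and $w_j\ge1/n$.

For $1\le r\le n-2$ we have

$$
\sin\frac{r\pi}n\le\sin\frac{(r+1)\pi}n+\sin\frac\pi n\le2\sin\frac{(r+1)\pi}n .
$$

Consequently,

$$
B_{j+1,l}\le2B_{jl}. \tag{20}
$$

*The rotation.* Let $e_j$ be the standard basis of $\mathbb R^h$. Starting from $g_1=e_1$, define for $j<h$

$$
f_j=g_j\cos\alpha_j-e_{j+1}\sin\alpha_j,\qquad g_{j+1}=g_j\sin\alpha_j+e_{j+1}\cos\alpha_j .
$$

Put $f_h=g_h$ and $\alpha_0=\alpha_h=0$. The $f_j$ form an orthonormal basis.

The angles are chosen inductively. Suppose that $\rho_j=g_j\cdot w\ge w_j$, which holds for $j=1$. Set $N_j=\lfloor N\rho_j^2\rfloor\ge5$. By continuity, there is an $\alpha_j\in[0,\pi/2)$ with

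$$
f_j\cdot w=\rho_j\cos\alpha_j-w_{j+1}\sin\alpha_j=\sqrt{N_j/N}.
$$

Then $\rho_{j+1}>0$ and $\rho_{j+1}^2=\rho_j^2+w_{j+1}^2-N_j/N\ge w_{j+1}^2$, so the induction continues. At the last step, $N_h=N\rho_h^2=N/2-\sum_{j<h}N_j$ is also an integer and is at least $5$.

The angles are small. Indeed,

$$
w_{j+1}\sin\alpha_j\le\rho_j-\sqrt{N_j/N}\le\frac1{N\rho_j},
$$

so $\sin\alpha_j\le n^2/N\le1/5$.

*The signs.* For $l>j$, the vector $f_l$ equals $\beta g_{j+1}$, with $\beta\ge0$, plus a combination of $e_{j+2},\dots,e_h$. The vector $g_j$ is a unit vector in the span of $e_1,\dots,e_j$. Therefore

$$
f_l\cdot Df_j=\beta\sin\alpha_j\cos\alpha_j\,(g_j\cdot Dg_j-d_{j+1})\le0 . \tag{21}
$$

Next, $p_j=g_j\cos\alpha_j$ has nonnegative entries, and its $j$-th entry is $\cos\alpha_j\cos\alpha_{j-1}\ge24/25$. For $j<h$, Eq. (20) gives

$$
e_{j+1}\cdot Bp_l\le2\,e_j\cdot Bp_l\le\tfrac{25}{12}\,p_j\cdot Bp_l .
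$$

Expand $f_j\cdot Bf_l$, bound the two cross terms in this way, and drop the last term, which is nonnegative. For all $j$ and $l$, this gives

$$
f_j\cdot Bf_l\ge\left(1-\tfrac25\cdot\tfrac{25}{12}\right)p_j\cdot Bp_l>0 . \tag{22}
$$

Let $M$ be the matrix (19) written in the basis $\{f_j\}$ in both halves. It is symmetric, and by Eqs. (21) and (22) its off-diagonal entries are nonpositive. It annihilates the vector $(\sqrt{N_a})_{a=1}^n$, where each integer $N_j$ is listed once in each half. Hence $M_{aa}\ge0$. Also, $\sum_aN_a=N$.

*The splitting.* Replace node $a$ by a group of $N_a$ oscillators with the same frequency. Couple members of different groups $a,b$ with strength $-M_{ab}/\sqrt{N_aN_b}$, and members of the same group with strength $\gamma_n$. These couplings are symmetric and nonnegative.

Vectors that are constant on each group form an invariant subspace. In the basis of normalized group indicators, the new Laplacian acts on it as $M$. On this subspace, $J$ is therefore a single Jordan block with eigenvalue $R-\gamma_n$.

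The remaining modes are supported on one group $a$ and have zero sum. Their eigenvalues have real part $R-M_{aa}-N_a\gamma_n<R-\gamma_n$. This proves the statement.

Now take the largest admissible $n$, restore the units, and use Eq. (13) for the upper bound. For even $N$, the best rate among symmetric networks with spread $\Delta\omega$ obeys

$$
\frac{\ln N}{2\pi}-O(1)\le\frac{\sup\kappa+R}{\Delta\omega}\le\frac{\ln N}{\pi}+O(1). \tag{23}
$$

Thus an arbitrarily small mismatch can cause AD even with ordinary symmetric diffusive coupling.

### E. Globally coupled oscillators

The classical model of AD has $k_{jl}=Km_l$ with a single coupling constant $K>0$, usually with $m_l=1/N$ [11,12]. In this model the logarithmic gain is absent.

Suppose that the frequencies take $n\ge2$ distinct values. Shift them so that $\sum_jm_j\omega_j=0$, and put $\sigma^2=\sum_jm_j\omega_j^2$. We show that

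$$
\kappa\le\sigma\sqrt{\frac{3(n-1)}{n+1}}-R . \tag{24}
$$

*This bound is attained for every $n$, and only at an EP of order $n$.*

Here $J=R-K+Y$, where $Y=i\Omega+KP$ and $P$ is the orthogonal projector on $u=(1,\dots,1)^T$. Restrict $Y$ to the $n$-dimensional invariant subspace of vectors that are constant on each frequency group. Let its eigenvalues there be $\xi_a+i\eta_a$.

The Hermitian part of $Y$ is $KP$, so $\xi_a\ge0$ and $\sum_a\xi_a=K$. Hence $\xi=\max_a\xi_a$ lies in $[K/n,K]$. On the orthogonal complement we have $Y=i\Omega$. It follows that $\kappa+R=K-\xi$.

Compute $\mathrm{Re}\,\mathrm{tr}\,Y^3$ once by expanding the cube and once from the eigenvalues:

$$
K^3-3K\sigma^2=\sum_a(\xi_a^3-3\xi_a\eta_a^2)\le K\xi^2 . \tag{25}
$$

Thus $K^2-\xi^2\le3\sigma^2$, and

$$
(K-\xi)^2=(K^2-\xi^2)\,\frac{K-\xi}{K+\xi}\le3\sigma^2\,\frac{n-1}{n+1}.
$$

This is Eq. (24).

Equality holds exactly when all $\xi_a=K/n$ and all $\eta_a=0$. Every eigenvector in the subspace is then proportional to $(K/n-i\Omega)^{-1}u$, so the eigenvalues form one Jordan block.

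To attain equality, apply Sec. II to $n$ oscillators with $\omega_j=cx_j$, where $c>0$. Equation (4) becomes global coupling with $K=nc$ and $m_l=w_l^2$. The matrix $Y$ has a single eigenvalue, which equals $K/n$ because $\mathrm{tr}\,Y=K$.

The weights $w_l^2$ can be approximated arbitrarily well by the relative sizes of $n$ groups of equally weighted oscillators. Both $\xi$ and $\sigma$ depend continuously on the weights. Letting $n$ grow, we find that the supremum of $(\kappa+R)/\sigma$ over equally weighted populations is $\sqrt3$.

Consequently, AD under global coupling requires

$$
\sigma>R/\sqrt3 . \tag{26}
$$

Conversely, for every such $\sigma$, some finite population with that standard deviation exhibits AD at a suitable $K$.

## IV. Summary

For any given frequencies and a common growth rate $R$, the largest decay rate to amplitude death over all reciprocal networks is $\Gamma-R$, with $\Gamma$ given by Eq. (3). It is reached only at an exceptional point of order $N$, and for distinct frequencies only by the network (4). The two-oscillator optimum of Ref. [14] is the case $N=2$. The sharp thresholds of amplitude death are $\Delta\omega>2R/\gamma_N$ for reciprocal networks and $\sigma>R/\sqrt3$ for global coupling.

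These results concern the asymptotic decay near the steady state. They do not estimate its basin of attraction or the growth that may precede the decay. The optimum also needs accurate tuning, since an error $\epsilon$ can move the eigenvalues by an amount of order $\epsilon^{1/N}$ [1]. We have not closed the factor of two in Eq. (23) for symmetric networks, and the optimum over nonreciprocal networks remains open.

## References

[1] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).

[2] W. D. Heiss, J. Phys. A **45**, 444016 (2012).

[3] J. V. Burke, A. S. Lewis, and M. L. Overton, Found. Comput. Math. **1**, 205 (2001).

[4] P. Freitas and P. Lancaster, SIAM J. Matrix Anal. Appl. **21**, 195 (1999).

[5] T. Nishikawa and A. E. Motter, Phys. Rev. E **73**, 065106(R) (2006).

[6] D. Holst, G. Blasi, and S. Khandelwal, arXiv:2610.26620.

[7] T. Lelièvre, F. Nier, and G. A. Pavliotis, J. Stat. Phys. **152**, 237 (2013).

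[8] A. N. Montanari, P. Zanin, and A. E. Motter, arXiv:2609.25226.

[9] G. Saxena, A. Prasad, and R. Ramaswamy, Phys. Rep. **521**, 205 (2012).

[10] D. G. Aronson, G. B. Ermentrout, and N. Kopell, Physica D **41**, 403 (1990).

[11] R. E. Mirollo and S. H. Strogatz, J. Stat. Phys. **60**, 245 (1990).

[12] G. B. Ermentrout, Physica D **41**, 219 (1990).

[13] Y. Wu, W. Liu, J. Xiao, W. Zou, and J. Kurths, Phys. Rev. E **85**, 056211 (2012).

[14] J.-W. Ryu, W.-S. Son, D.-U. Hwang, S.-Y. Lee, and S. W. Kim, *Exceptional points in coupled dissipative dynamical systems*, arXiv:1504.08085.

[15] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space* (American Mathematical Society, 1970).

[16] W. Kahan, Proc. Amer. Math. Soc. **39**, 235 (1973); **48**, 11 (1975).

[17] A. Schönhage, Linear Algebra Appl. **24**, 143 (1979).

[18] A. Pokrzywa, *Spectra of operators with fixed imaginary parts*, Proc. Amer. Math. Soc. **81**, 359 (1981).

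[19] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chap. 13.

[20] K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).
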